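\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Homeo}{\mathrm{Homeo}}


\title[Glasner's problem: a direct proof]{A direct proof for Glasner's problem when the universal minimal flow is metrizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen Van Th\'e proved that a strongly amenable, minimally almost periodic Polish group with metrizable universal minimal flow is extremely amenable. We give a one-page proof of this theorem. It uses none of the structure theory of universal minimal flows, and it applies to every topological group.
\end{abstract}

\maketitle

\section{Introduction}

Glasner's problem \cite{Gla98} is to decide whether a monothetic Polish group can be minimally almost periodic without being extremely amenable. (A topological group $G$ is \emph{monothetic} if one of its cyclic subgroups is dense, \emph{minimally almost periodic} if every continuous homomorphism from $G$ to a compact group is trivial, and \emph{extremely amenable} if it fixes a point in each of its \emph{flows}, that is, its continuous actions on non-empty compact spaces. All groups and spaces are Hausdorff.) To our knowledge the problem is still open. This note gives a short proof of a known partial answer.

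A flow is \emph{minimal} if all its orbits are dense. It is \emph{proximal} if for any two of its points $x,y$ there is a net $(g_\alpha)$ in $G$ along which $g_\alpha x$ and $g_\alpha y$ have the same limit. The group $G$ is \emph{strongly amenable} if its minimal proximal flows are singletons, as is the case when $G$ is abelian \cite[II.3.4]{Gla76}. Every minimal flow is a factor of the \emph{universal minimal flow} $M(G)$, so $G$ is extremely amenable exactly when $M(G)$ is a singleton. The following theorem, due to Nguyen Van Th\'e for Polish groups, therefore rules out examples with $M(G)$ metrizable.

\begin{thm}[\cite{NVT19}]
\label{th:main}
A strongly amenable, minimally almost periodic topological group whose universal minimal flow is metrizable is extremely amenable.
\end{thm}

The original proof combines a computation of the Bohr compactification with the following structure theorem. It comes from work of Melleray, Nguyen Van Th\'e and Tsankov, and of Ben Yaacov, Melleray and Tsankov, the latter extending work of Zucker \cite{Zuc16}. We quote it only for comparison.

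\begin{thm}[\cite{MNT16}, \cite{BMT17}]
\label{th:structure}
If $G$ is Polish and $M(G)$ is metrizable, then $M(G)$ is the completion of $G/G^*$ for some closed, extremely amenable subgroup $G^*$, and this subgroup is normal exactly when $G$ is strongly amenable.
\end{thm}

Our proof finds the required proximal flow and compact group directly. For a metrizable flow $X$, let $K(X)$ be the flow of non-empty closed subsets of $X$, with the Hausdorff metric. Let $\Homeo(X)$ be the group of homeomorphisms of $X$, which is a metrizable topological group under uniform convergence. Each point $p$ of $M(G)$ defines a possibly discontinuous map $x\mapsto px$ from $X$ to itself (see Section~\ref{sub:proof}), and we look at the ranges of these maps.

\begin{thm}
\label{th:ranges}
Let $G$ be a topological group with $M(G)$ metrizable, and let $X$ be a minimal flow. Then:
\begin{enumerate}
\item[(i)] The set $Y=\{\overline{pX} : p\in M(G)\}$ is a minimal proximal subflow of $K(X)$.
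\item[(ii)] If $Y$ is a singleton, the image of $G$ in $\Homeo(X)$ has compact closure.
\end{enumerate}
\end{thm}

Theorem~\ref{th:main} follows by taking $X=M(G)$. By (i) and strong amenability, $Y$ is a singleton. By (ii), the action is then given by a continuous homomorphism from $G$ to a compact group. Minimal almost periodicity makes this homomorphism trivial, so the minimal flow $M(G)$ is a single point.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:ranges} and a comparison with earlier arguments. Section~\ref{sec:examples} identifies $Y$ in two cases, and Section~\ref{sec:questions} returns to Glasner's problem.

\section{About Theorem~\ref{th:ranges}}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:ranges}}
\label{sub:proof}

We need only the defining properties of the Samuel compactification $S(G)$; see for instance \cite[Section 2.4]{BZ21}. It is a flow that contains $G$, acted on by left translations, as a dense subset. Every right uniformly continuous map from $G$ to a compact space extends continuously to $S(G)$. (The right uniformity has entourages $\{(g,h):gh^{-1}\in V\}$, for $V$ a neighborhood of the identity $e$.)

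In particular, for a point $x$ of any flow, $g\mapsto gx$ extends to a continuous equivariant map on $S(G)$, written $p\mapsto px$. Thus $px=\lim_\alpha g_\alpha x$ whenever $g_\alpha\to p$. Applied to the flow $S(G)$ itself, this defines $pq$ for $p,q\in S(G)$. We have $(pq)x=p(qx)$, because both sides are continuous in $p$ and agree for $p\in G$. We realize $M(G)$ as a minimal subflow $M$ of $S(G)$. Note that $pq\in M$ whenever $q\in M$.

The flow $X$ is metrizable, being a factor of $M$. Fix a compatible metric $d$ on it, and define a bounded pseudometric on $S(G)$ by
\[
D(p,q)=\sup_{x\in X}d(px,qx).
\]
For $g,h\in G$ we have $D(g,h)=D(gh^{-1},e)$, which tends to $0$ as $gh^{-1}\to e$ because $X$ is compact. Hence the $D$-distance to a non-empty subset of $G$ is a bounded, right uniformly continuous function on $G$.

The next lemma and the idea of its proof are adapted from \cite[Theorem 2.3]{BMT17}.

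\begin{lemma}
\label{l:uniform}
If a sequence $(p_n)$ converges to $p$ in $S(G)$, then $D(p_n,p)\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there are $\varepsilon>0$ and $x_n\in X$ such that the continuous functions $f_n(q)=d(qx_n,px_n)$ on $S(G)$ satisfy $f_n(p_n)>2\varepsilon$. For fixed $k$ we have $f_k(p_n)\to f_k(p)=0$. So, after a second extraction, $f_k(p_n)<\varepsilon$ whenever $k<n$. Put
\[
A_n=\{g\in G : f_n(g)>2\varepsilon \text{ and } f_k(g)<\varepsilon \text{ for all } k<n\}.
\]
This is the trace on $G$ of an open neighborhood of $p_n$, so $p_n\in\overline{A_n}$. If $k<n$, $g\in A_k$ and $h\in A_n$, then
\[
D(g,h)\geq d(gx_k,hx_k)\geq f_k(g)-f_k(h)>\varepsilon .
\]
The function $g\mapsto D(g,\bigcup_m A_{2m})$ therefore vanishes on $A_n$ for even $n$, and is at least $\varepsilon$ on $A_n$ for odd $n$. Its continuous extension to $S(G)$ vanishes at $p_n$ for even $n$, and is at least $\varepsilon$ at $p_n$ for odd $n$. This contradicts $p_n\to p$.
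\end{proof}

\begin{proof}[Proof of (i)]
Define $\Phi:M\to K(X)$ by $\Phi(p)=\overline{pX}$. This map is equivariant, and the Hausdorff distance between $\Phi(p)$ and $\Phi(q)$ is at most $D(p,q)$. Since $M$ is metrizable, Lemma~\ref{l:uniform} shows that $\Phi$ is continuous. Hence $Y=\Phi(M)$ is a minimal flow.

Choose $a\in M$ such that $\Phi(a)$ is minimal in $Y$ under inclusion. Zorn's lemma allows this: as $F$ runs through a chain in $Y$, the sets $\{p\in M: pX\subseteq F\}$ are non-empty, closed and nested, so they have a common point. For every $p\in M$ we have $ap\in M$ and $(ap)X=a(pX)\subseteq aX$, so $\Phi(ap)=\Phi(a)$ by the choice of $a$. If $(g_\alpha)$ is a net in $G$ converging to $a$, then
\[
g_\alpha\Phi(p)=\Phi(g_\alpha p)\longrightarrow\Phi(ap)=\Phi(a)\qquad\text{for all }p\in M.
\]
The limit does not depend on $p$, so $Y$ is proximal.
\end{proof}

\begin{proof}[Proof of (ii)]
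Fix $a\in M$. If $Y$ is a singleton, then $\overline{aX}$ is invariant, so $aX$ is dense in the minimal flow $X$. As the elements of $G$ act continuously, it follows that
\[
D(g,h)=\sup_{x\in X}d\big(g(ax),h(ax)\big)=D(ga,ha)\qquad\text{for all }g,h\in G.
\]
Let $(g_n)$ be any sequence in $G$. Since $M$ is compact and metrizable, we can pass to a subsequence for which $(g_na)$ and $(g_n^{-1}a)$ both converge. By Lemma~\ref{l:uniform} these two sequences are $D$-Cauchy, and by the last display so are $(g_n)$ and $(g_n^{-1})$. Thus $g_n$ and $g_n^{-1}$ converge uniformly on $X$. Their limits are continuous and inverse to each other, so $(g_n)$ converges in $\Homeo(X)$. The image of $G$ therefore has compact closure.
\end{proof}

\subsection{Comments on Theorem~\ref{th:ranges}}

Two ideas above are borrowed. The first is the separation of even and odd indices in Lemma~\ref{l:uniform}, which comes from \cite[Section 2]{BMT17}, where it is applied to a topometric structure on $S(G)$. The second is to look for a proximal flow in $K(X)$, starting from the range of an element of $M$. This goes back to Ellis, Glasner and Shapiro \cite{EGS75} (see also \cite{Gla76}), who use minimal idempotents and the circle operation. Here the continuity of $\Phi$ makes both unnecessary, and the identity $D(g,h)=D(ga,ha)$ then carries compactness from $M$ back to $G$.

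In the original proof, the analogue of Lemma~\ref{l:uniform} is only the first step. It is combined with Rosendal's criterion to obtain a comeagre orbit \cite{BMT17}. Effros's theorem and the coalescence of $M(G)$ then identify $M(G)$ with the completion of $G/G^*$. One goes on to prove that $G^*$ is extremely amenable, that $\Aut(M(G))$ is compact and that $M(G)/\Aut(M(G))$ is proximal \cite{MNT16}, and finally one computes the Bohr compactification \cite{NVT19}. For Theorem~\ref{th:main}, the proofs of (i) and (ii) replace all of these later steps. They do not recover the subgroup $G^*$, or the description of the Bohr compactification in terms of it.

Other routes can be extracted from the literature. One may derive the compactness of $\Aut(M(G))$ from the canonical metric on $M(G)$ studied in \cite{BMT17,Zuc21}, and then apply \cite[Theorem 4.1]{MNT16}. One may also use the structure theorem of Basso and Zucker \cite{BZ24}, which covers a larger class of groups and rests on the $\tau$-topology. Both routes pass through the automorphism group of $M(G)$ and Ellis's coalescence theorem, neither of which is needed above.

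Lastly, the removal of the word ``Polish'' is not a real gain in generality: a reduction to the Polish case is pointed out in the introduction of \cite{BMT17}. Our argument simply has no use for that hypothesis.

\section{Examples of the flow $Y$}
\label{sec:examples}

\subsection{Abelian groups}
\label{sub:abelian}

If $G$ is abelian, then $g(px)=p(gx)$ for all $g\in G$ and $p\in S(G)$, by continuity in $p$. So $pX$ is invariant, hence dense, and $Y=\{X\}$. For monothetic groups, which were treated in \cite{NVT19} and in \cite[Section 3]{BMT17}, the whole proof thus consists of Lemma~\ref{l:uniform} and (ii). Even the strong amenability of abelian groups is not needed.

\subsection{The infinite symmetric group}

For $G=S_\infty$, the flow $X=M(G)$ is the space $\LO(\N)$ of linear orders on $\N$ \cite{GW02}. Identifying each order with its reverse gives the flow $Z$ of betweenness relations, which is proximal \cite{MNT16}. For $z,z'\in Z$, the set $\{(pz,pz'):p\in M\}$ is a minimal subflow of $Z^2$. It meets the diagonal, so it is contained in it. Hence for $p\in M$ the set $pX$ lies in one fibre of $X\to Z$. Since reversal commutes with $p$, it is the whole fibre, and $Y$ is a copy of $Z$.

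\section{Comments and questions}
\label{sec:questions}

For abelian $G$, Section~\ref{sub:abelian} and the proof of (ii) show that every metrizable minimal flow is given by a homomorphism to a compact group, as soon as every sequence in some orbit $Ga\subseteq M$ has a subsequence converging in $M$. The metrizable factors of a flow of a Polish group separate its points. Glasner's problem is therefore equivalent to the following one.

\begin{question}
Is there a monothetic, minimally almost periodic Polish group $G$ such that every orbit in $M(G)$ contains a sequence with no subsequence converging in $M(G)$?
\end{question}

\end{document}
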